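\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\X}{\mathbb X}
\newcommand{\Y}{\mathbb Y}
\newcommand{\T}{\mathbb T}
\newcommand{\clo}[1]{\mathcal{#1}}
\newcommand{\Pfin}{\mathfrak P_{\mathrm{fin}}}
\newcommand{\Pmal}{\mathfrak P_{\mathrm{Mal}}}
\newcommand{\Prf}{\mathfrak P_{\mathrm{rf}}}
\newcommand{\Ppix}{\mathfrak P_{\mathrm{Pix}}}
\newcommand{\lem}{\leq_{\mathrm m}}
\newcommand{\eqm}{\equiv_{\mathrm m}}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\wt}{wt}
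\DeclareMathOperator{\id}{id}

\begin{document}

\title[Pixley clones up to minor-equivalence]{Pixley clones up to minor-equivalence form a universal semilattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every countable meet-semilattice embeds into the poset of Pixley clones on finite sets ordered by minion homomorphisms. Hence the Pixley clones, the residually finite Mal'cev clones, and all Mal'cev clones give universal countable semilattices, and a classification of any of the three would contain a classification of all finite structures of finite signature up to pp-constructability. The same universality occurs below every element of the pp-constructability poset other than its bottom. We also show that this poset has relative pseudocomplements, and that some Pixley classes are not finite meets of meet-irreducible classes.
\end{abstract}

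\maketitle

\section{Introduction}\label{sec:intro}

The classification of clones on finite sets is one of the oldest projects of universal algebra. Since the inclusion order is very complicated already on three elements, it is natural to compare clones in a coarser way. Barto, Opr\v{s}al, and Pinsker~\cite{wonderland} proposed to order them by \emph{minion homomorphisms}. For polymorphism clones, this is the order of \emph{pp-constructability} between finite structures, which yields log-space reductions between constraint satisfaction problems. The resulting poset of \emph{minor-equivalence} classes is denoted by $\Pfin$. It is a meet-semilattice, with meets given by products of clones.

Several parts of $\Pfin$ have been described completely. They include the Boolean clones~\cite{BV}, their products~\cite{Olsak}, the multisorted Boolean clones determined by binary relations~\cite{BartoKapytka}, and the self-dual clones on three elements~\cite{BVZ}. Disjoint unions of directed cycles give a distributive lattice with infinite antichains and infinite descending chains, but with no infinite ascending chain~\cite{BSV}. Meyer and Starke~\cite{MeyerStarke} showed that all but one of the submaximal elements of $\Pfin$ correspond to finite simple groups.

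Mal'cev clones are a natural candidate for a classification that covers all finite domains at once. They are finitely related, so there are only countably many of them~\cite{AMM}. On three elements, Fioravanti, Kompatscher, Rossi, and Vucaj~\cite{FKRV} proved that the 1129 Mal'cev clones fall into just ten classes. They went on to ask for descriptions of three subsemilattices
\[
\Ppix\subseteq\Prf\subseteq\Pmal
\]
of $\Pfin$ \cite[Problems 9.2--9.4]{FKRV}. Here $\Pmal$ consists of the classes of Mal'cev clones, and $\Prf$ of the classes of those Mal'cev clones that generate residually finite varieties. The smallest one, $\Ppix$, consists of the classes of \emph{Pixley clones}, which contain both a Mal'cev and a majority operation. Pixley clones are well behaved in almost every respect. They are determined by binary relations, each finite set carries only finitely many of them, and their constraint satisfaction problems are solvable in logarithmic space~\cite{DalmauLarose}.

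Our main result, Theorem~\ref{thm:main}, shows that their order is nevertheless as complicated as countability permits: \emph{every countable meet-semilattice embeds into $\Ppix$}. This determines all three semilattices up to mutual embeddability. Each of them contains every countable poset, and so contains dense chains. For comparison, the existence of an infinite ascending chain anywhere in $\Pfin$ was raised as a question in~\cite{BV}. Moreover, there is a computable translation of arbitrary finite structures into structures with a Pixley polymorphism that preserves and reflects pp-constructability (Corollary~\ref{cor:effective}). In this sense, the three problems are no easier than the classification of all finite structures of finite signature. The theorem also holds locally: every principal ideal of $\Pfin$ with more than one element contains every countable meet-semilattice.

We complement this with a structural law. The semilattice $\Pfin$ has relative pseudocomplements (Theorem~\ref{thm:implication}), so its meet-irreducible elements are meet-prime. We deduce that some Pixley classes are not finite meets of meet-irreducible classes. The same classes cannot be singled out among Pixley classes by any finite list of minor conditions (Corollary~\ref{cor:nofinite}).

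The proof assigns a Pixley clone to every edge-coloured graph, and determines exactly when there is a minion homomorphism between two such clones. The colours are conjugacy classes in an alternating group. An operation that is symmetric under an element of a given class has to take equal values at the two ends of each edge of that colour. Minor conditions can therefore follow closed walks in the graph.

Several ingredients come from earlier work. Fixed-point-free actions in which every proper subgroup has a fixed point are central to~\cite{MeyerStarke}. Placing an obstruction inside one block of a congruence is suggested by the clones $\clo M_0$ and $\clo M_1$ of~\cite{FKRV}. Periodic sets of integers appear as a universal poset in the work of Hubi\v{c}ka and Ne\v{s}et\v{r}il~\cite{HubickaNesetril}. We also use voltage graphs~\cite{GrossTucker} and exponential structures~\cite{HellNesetril}.

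\subsection*{Organization of the paper}
Section~\ref{sec:prelim} fixes notation. In Section~\ref{sec:clones} we construct the clones. Section~\ref{sec:homs} produces minion homomorphisms between them, and Section~\ref{sec:conditions} gives the minor conditions that separate them. In Section~\ref{sec:periodic} we encode periodic sets by coloured graphs. The main result and its consequences are in Section~\ref{sec:main}, and Section~\ref{sec:future} lists open problems.

\section{Preliminaries}\label{sec:prelim}

We refer to~\cite{BS} for standard universal algebra. Maps are composed from right to left, and composition is written as juxtaposition.

\subsection{Clones and minion homomorphisms}
All clones are on finite nonempty sets, and they need not be idempotent. We index variables by arbitrary finite nonempty sets. Thus, for a clone $\clo A$ on $A$, the set $\clo A(I)$ consists of its operations $f\colon A^I\to A$. For $\pi\colon I\to J$, the \emph{minor} $f_\pi\in\clo A(J)$ is defined by $f_\pi(\beta)=f(\beta\pi)$. We have $(f_\pi)_\sigma=f_{\sigma\pi}$, so a group acting on $I$ also acts on $\clo A(I)$.

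A \emph{minion homomorphism} $\clo A\to\clo B$ is a family of maps $\clo A(I)\to\clo B(I)$ that commutes with minors. We write $\clo A\lem\clo B$ if one exists, and $\clo A\eqm\clo B$ if one exists in each direction. A \emph{minor condition} is a finite set of identities of the form $f_\pi\approx g_\sigma$. Minion homomorphisms preserve the satisfaction of minor conditions.

The product $\clo A\times\clo B$ is the clone on $A\times B$ with $(\clo A\times\clo B)(I)=\clo A(I)\times\clo B(I)$. It represents the meet in $\Pfin$, and it satisfies a minor condition if and only if both factors do. The bottom of $\Pfin$ is the class of the clone $\clo P$ of projections on $\{0,1\}$.

\begin{theorem}[\cite{BartoKozik,wonderland}]\label{thm:cyclic}
Let $\clo A\not\eqm\clo P$ be a clone on $A$, and let $p>|A|$ be a prime. Then $\clo A$ contains an operation satisfying $f(x_1,x_2,\dots,x_p)\approx f(x_2,\dots,x_p,x_1)$.
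\end{theorem}

A clone is a Pixley clone if and only if it contains a \emph{Pixley operation}, that is, an operation with
\[
m(x,x,y)\approx m(y,x,x)\approx m(y,x,y)\approx y.
\]
An example is the \emph{discriminator} $d$, for which $d(x,y,z)=z$ if $x=y$, and $d(x,y,z)=x$ otherwise. The inclusion $\Ppix\subseteq\Prf$ follows from J\'onsson's lemma. Both $\Ppix$ and $\Pmal$ are up-sets of $\Pfin$. Indeed, replacing $y$ on the right-hand side of the defining identities by $m(y,y,y)$ gives minor conditions, and every clone is minor-equivalent to an idempotent one~\cite{wonderland}.

\subsection{Diagrams}
A \emph{diagram} $\mathbb D$ consists of finitely many finite nonempty sets, its \emph{sorts}, and finitely many maps between them, its \emph{arrows}. Different sorts may be copies of the same set. An element $f\in\Pol(\mathbb D)(I)$ is a family of operations $f^S\colon S^I\to S$, one for each sort, such that
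\[
\pi(f^S(\beta))=f^{S'}(\pi\beta)\qquad\text{for every arrow }\pi\colon S\to S'\text{ and every }\beta\in S^I.
\]
We regard $\Pol(\mathbb D)$ as a clone on the product of the sorts. It is the polymorphism clone of the finitely many binary relations $\{(a,b)\mid \pi(a_S)=b_{S'}\}$, where $\pi\colon S\to S'$ is an arrow or the identity of a sort.

For $f\in\Pol(\mathbb D)(S)$ put $\ev_S(f)=f^S(\id_S)$. For every arrow $\pi\colon S\to S'$ we have
\begin{equation}\label{eq:ev}
\ev_{S'}(f_\pi)=\pi(\ev_S(f)).
\end{equation}
Conversely, maps with this property give minion homomorphisms.

\begin{lemma}\label{lem:diagram}
Let $\clo M$ be a clone. Suppose that there are maps $\xi_S\colon\clo M(S)\to S$, one for each sort of $\mathbb D$, with $\xi_{S'}(f_\pi)=\pi(\xi_S(f))$ for all arrows $\pi\colon S\to S'$. Then $\clo M\lem\Pol(\mathbb D)$.
\end{lemma}

\begin{proof}
Send $f\in\clo M(I)$ to the family whose component on $S$ is $\beta\mapsto\xi_S(f_\beta)$.
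\end{proof}

\subsection{Equivariant maps}
We repeatedly define equivariant maps one orbit at a time. To do so, it suffices to choose a representative $y$ of each orbit and an image of $y$ that is fixed by the stabilizer of $y$.

\section{Pixley clones from coloured graphs}\label{sec:clones}

Throughout Sections~\ref{sec:clones}--\ref{sec:periodic} we fix an odd prime $p$, and we write $\Fp$ for the field with $p$ elements.

\subsection{The group}
Let $\Gamma$ be the alternating group of degree $25p$. Choose $t_1,\dots,t_5\in\Gamma$ with pairwise disjoint supports such that $t_i$ is a product of $2i-1$ disjoint $p$-cycles. Let $K_i$ be the set of elements of $\Gamma$ with the same cycle type as $t_i$. These elements have order $p$. We use two further properties.
\begin{enumerate}
\item[(G1)] $\Gamma$ is a non-Abelian simple group, and every automorphism of $\Gamma$ preserves each $K_i$.
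\item[(G2)] If $\langle t_i,t_j\rangle$ meets $K_k$, then $k\in\{i,j\}$.
\end{enumerate}
For (G1), recall that all automorphisms of $\Gamma$ are induced by the symmetric group. For (G2), note that an element of $\langle t_i,t_j\rangle$ outside $\langle t_i\rangle\cup\langle t_j\rangle$ has an even number of $p$-cycles.

Let $U$ be the disjoint union of the coset spaces $\Gamma/H$ over all proper subgroups $H$. Every proper subgroup has a fixed point in $U$, while $\Gamma$ acts faithfully on each orbit. Fix an orbit $O\subseteq U$ whose size is not divisible by $p$, such as the coset space of a Sylow $p$-subgroup.

Let $\Omega_i$ be the disjoint union of the coset spaces $\Gamma/H$ over all subgroups $H$ disjoint from $K_i$. A subgroup of $\Gamma$ has a fixed point in $\Omega_i$ if and only if it is disjoint from $K_i$.

\subsection{The sorts}
Define the disjoint unions
\begin{align*}
P&=U\sqcup\{*\},\qquad\qquad V=U\sqcup\Fp,\\
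E_i&=U\sqcup\{(a,a)\mid a\in\Fp\}\sqcup\{(a,b,\omega)\mid a,b\in\Fp,\ a\neq b,\ \omega\in\Omega_i\}.
\end{align*}
Let $\Delta=\Gamma\times\langle\nu\rangle$, where $\nu$ has order $p$. This group acts on $P$, $V$, and $E_i$ as follows. The factor $\Gamma$ acts on $U$ and on the coordinate $\omega$, and fixes everything else. The element $\nu$ adds $1$ to every coordinate from $\Fp$, and fixes everything else.

We need the maps
\[
\tau\colon V\to P,\qquad \lambda,\rho\colon E_i\to V,\qquad\delta\colon V\to E_i.
\]
All of them are the identity on $U$. Outside $U$, the map $\tau$ has the constant value $*$, the maps $\lambda$ and $\rho$ return the first and the second coordinate, and $\delta(a)=(a,a)$. These maps are $\Delta$-equivariant and satisfy $\tau\lambda=\tau\rho$ and $\lambda\delta=\rho\delta=\id_V$. By the choice of $\Omega_i$,
\begin{equation}\label{eq:fixed}
\text{if $e\in E_i$ is fixed by an element of $K_i$, then $\lambda(e)=\rho(e)$.}
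\end{equation}
The next lemma says that $E_i$ imposes no other restriction.

\begin{lemma}\label{lem:lift}
Let $Y$ be a $\Delta$-set, and let $a,b\colon Y\to V$ be equivariant maps with $\tau a=\tau b$. Suppose that $a(y)=b(y)$ whenever $y$ is fixed by an element of $K_i$. Then there is an equivariant map $e\colon Y\to E_i$ with $\lambda e=a$ and $\rho e=b$.
\end{lemma}

\begin{proof}
Let $y$ represent an orbit. If $a(y)=b(y)$, put $e(y)=\delta(a(y))$. Otherwise $a(y),b(y)\in\Fp$. The stabilizer of $y$ fixes $a(y)$, so it lies in $\Gamma$. It is disjoint from $K_i$ by assumption, so it fixes some $\omega\in\Omega_i$. Put $e(y)=(a(y),b(y),\omega)$.
\end{proof}

\subsection{The clones}

\begin{definition}
A \emph{coloured graph} is a structure $\X=(X;R_1,\dots,R_5)$ on a finite nonempty set, where each $R_i$ is a symmetric binary relation and $(x,y)\in R_i$ implies $(x,x)\in R_i$.

The diagram $\mathbb D_\X$ has the sort $P$, a copy $V_x$ of $V$ for each $x\in X$, and a copy $E_{i,x,y}$ of $E_i$ for each $i$ and each $(x,y)\in R_i$. Its arrows are
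\[
\tau\colon V_x\to P,\qquad\lambda\colon E_{i,x,y}\to V_x,\qquad\rho\colon E_{i,x,y}\to V_y,
\]
together with the elements of $\Delta$ acting on each sort. We put $\clo C_\X=\Pol(\mathbb D_\X)$.
\end{definition}

\begin{lemma}\label{lem:pixley}
For every coloured graph $\X$, the clone $\clo C_\X$ is a Pixley clone.
\end{lemma}

\begin{proof}
On $P$ let $m=d$. Now let $(u_1,u_2,u_3)$ be a triple in $V$ or $E_i$ with some entry in $U$. Let $m$ return $u_3$ if $u_1$ and $u_2$ have the same image in $P$, and $u_1$ otherwise. Each element of $U\subseteq P$ has only one preimage, so this respects the Pixley identities. It also commutes with all arrows.

It remains to treat triples with no entry in $U$. On such triples in $V$, let $m=d$. On such triples in $E_i$ with two equal entries, again let $m=d$. This commutes with $\lambda$ and $\rho$, since the value is dictated by the Pixley identities. Finally, let $Y$ be the set of triples of distinct elements of $E_i\setminus U$, and put $a(u)=d(\lambda u)$ and $b(u)=d(\rho u)$. By~\eqref{eq:fixed}, Lemma~\ref{lem:lift} applies and supplies the values of $m$ on $Y$.
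\end{proof}

\section{Minion homomorphisms}\label{sec:homs}

A \emph{word} is a sequence $w=i_1\dots i_n$ of colours from $\{1,\dots,5\}$, with $n\geq1$. We always extend it periodically, so that $i_{j+n}=i_j$ for all $j\in\Z$.

\begin{definition}
A \emph{potential} for $w$ on $\X$ is a map $c\colon\Z\times X\to\Fp$ such that, for all $j\in\Z$,
\begin{enumerate}
\item $c(j-1,x)=c(j,y)$ whenever $(x,y)\in R_{i_j}$, and
\item $c(j+n,x)=c(j,x)+1$ for all $x\in X$.
\end{enumerate}
We denote by $W(\X)$ the set of words that have no potential on $\X$.
\end{definition}

By the definition of a coloured graph, every potential satisfies
\begin{equation}\label{eq:four}
c(j-1,x)=c(j,x)=c(j-1,y)=c(j,y)\qquad\text{for }(x,y)\in R_{i_j}.
\end{equation}

\begin{proposition}\label{prop:hom}
Let $\X_1,\dots,\X_m$ and $\Y$ be coloured graphs, where $m\geq1$. If $W(\Y)\subseteq W(\X_1)\cup\dots\cup W(\X_m)$, then $\clo C_{\X_1}\times\dots\times\clo C_{\X_m}\lem\clo C_\Y$.
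\end{proposition}

\begin{proof}
Let $\clo M$ be the product. We construct the maps required by Lemma~\ref{lem:diagram}. Since every proper subgroup of $\Gamma$ has a fixed point in $U$, there is an equivariant map $\xi_P\colon\clo M(P)\to P$ that takes the value $*$ exactly on the elements fixed by $\Gamma$.

Call $f\in\clo M(V)$ \emph{active} if $f_\tau$ is fixed by $\Gamma$. Let $N$ be the set of $\Gamma$-orbits of active elements. The group $\langle\nu\rangle$ acts on $N$. For $F,F'\in N$, write $F\sim_iF'$ if some $h\in\clo M(E_i)$ is fixed by an element of $K_i$ and satisfies $h_\lambda\in F$ and $h_\rho\in F'$. This relation is invariant under $\nu$. It is symmetric, because exchanging the first two coordinates is an equivariant permutation of $E_i$ that interchanges $\lambda$ and $\rho$.

Let $x$ be a vertex of some $\X_l$. For $f\in\clo M(V)$, let $\ev_x(f)$ be the value of $\ev_{V_x}$ at the $l$-th component of $f$. If $f$ is active, then $\tau(\ev_x(f))$ is fixed by $\Gamma$ by~\eqref{eq:ev}, and so $\ev_x(f)\in\Fp$. Hence $\ev_x$ induces a map $N\to\Fp$. By~\eqref{eq:ev} and~\eqref{eq:fixed},
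\begin{equation}\label{eq:values}
\begin{aligned}
\ev_x(\nu F)&=\ev_x(F)+1,\\
\ev_x(F)&=\ev_{x'}(F')\quad\text{if $F\sim_iF'$ and $(x,x')\in R_i^{\X_l}$}.
\end{aligned}
\end{equation}

Form a graph on $N\times Y$ by joining $(F,y)$ to $(F',y')$ if $F\sim_iF'$ and $(y,y')\in R_i^\Y$ for some $i$. The element $\nu$ acts on this graph through the first coordinate. We claim that it fixes no connected component.

Suppose that it does. Then there is a walk $(F_0,y_0),\dots,(F_n,y_n)$ with $F_n=\nu F_0$ and $y_n=y_0$. We have $n\geq1$, since $\nu F_0\neq F_0$ by~\eqref{eq:values}. Let $w=i_1\dots i_n$ list colours that witness its steps. A potential for $w$ on $\Y$ would satisfy
\[
c(0,y_0)=c(1,y_1)=\dots=c(n,y_0)=c(0,y_0)+1,
\]
so $w\in W(\Y)$. On the other hand, extend the sequence $(F_j)$ by $F_{j+n}=\nu F_j$. By~\eqref{eq:values}, the map $(j,x)\mapsto\ev_x(F_j)$ is a potential for $w$ on each $\X_l$. This contradicts the hypothesis and proves the claim.

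Since $\nu$ has prime order, $\langle\nu\rangle$ acts freely on the components. So there is a map $q\colon N\times Y\to\Fp$ that is constant on components and satisfies $q(\nu F,y)=q(F,y)+1$. For $y\in Y$ and $f\in\clo M(V)$ put
\[
\xi_{V_y}(f)=\begin{cases}q(F,y)&\text{if $f$ is active, with $\Gamma$-orbit $F$},\\ \xi_P(f_\tau)\in U&\text{otherwise.}\end{cases}
\]
This map is equivariant, and $\tau(\xi_{V_y}(f))=\xi_P(f_\tau)$. For $(y,y')\in R_i^\Y$, the maps $h\mapsto\xi_{V_y}(h_\lambda)$ and $h\mapsto\xi_{V_{y'}}(h_\rho)$ on $\clo M(E_i)$ satisfy the assumptions of Lemma~\ref{lem:lift}, because $q$ is constant on components. That lemma provides the map for the sort $E_{i,y,y'}$.
\end{proof}

\section{Separating minor conditions}\label{sec:conditions}

\begin{definition}
Let $w=i_1\dots i_n$ be a word. The condition $\Sigma_w$ has a symbol $s$ with variable set $P$ and, for $j\in\Z$, symbols $f_j$ and $h_j$ with variable sets $V$ and $E_{i_j}$. Its identities are, for all $j\in\Z$ and $\gamma\in\Gamma$,
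\begin{gather*}
s_\gamma\approx s,\qquad (f_j)_\tau\approx s,\qquad (f_j)_\nu\approx f_{j+n},\qquad (h_j)_\nu\approx h_{j+n},\\
(h_j)_\lambda\approx f_{j-1},\qquad (h_j)_\rho\approx f_j,\qquad (h_j)_{t_{i_j}}\approx h_j.
\end{gather*}
\end{definition}

Every solution has period $pn$ in $j$, so $\Sigma_w$ is equivalent to a finite minor condition.

\begin{lemma}\label{lem:cyclic}
A clone with a cyclic operation of arity $p$ satisfies every $\Sigma_w$.
\end{lemma}

\begin{proof}
Let $f$ be the operation with variable set $V$ that applies the cyclic operation to the variables in $\Fp$. It is fixed by $\Delta$. Take $f_j=f$, $h_j=f_\delta$, and $s=f_\tau$.
\end{proof}

We will show that $\clo C_\X$ satisfies $\Sigma_w$ exactly when $w$ has a potential on $\X$. For this we need to understand the assignments $\alpha\colon V\to P$. Consider the subgroup
\[
\Gamma_\alpha=\{\gamma\in\Gamma\mid\gamma\alpha=\alpha g\text{ for some }g\in\Delta\}.
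\]
We call $\alpha$ \emph{ordinary} if $\Gamma_\alpha\neq\Gamma$, \emph{trivial} if it has the constant value $*$, and \emph{generic} in all other cases. The type of $\alpha$ does not change if we replace $\alpha$ by $\gamma\alpha g$, with $\gamma\in\Gamma$ and $g\in\Delta$.

\begin{lemma}\label{lem:types}
The following hold.
\begin{enumerate}
\item There is a map $\varphi\colon P^V\to P$ such that $\varphi(\gamma\alpha g)=\gamma\varphi(\alpha)$ for all $\gamma\in\Gamma$ and $g\in\Delta$, and such that $\varphi(\alpha)\in U$ if and only if $\alpha$ is ordinary.
\item If $\alpha$ is generic, then $\alpha(\Fp)=\{*\}$. If moreover $\gamma\alpha=\alpha t$ with $\gamma\in K_k$ and $t\in\Gamma$, then $t\in K_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Choose a representative $\alpha$ of each orbit of $\Gamma\times\Delta$ on the ordinary assignments, and let $\varphi(\alpha)\in U$ be a fixed point of $\Gamma_\alpha$. Extend by the stated formula, and send all other assignments to $*$.

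(2) The image of $\alpha$ is $\Gamma$-invariant and meets $U$, so $\Gamma$ acts faithfully on it. Let $S$ be the subgroup of all $g\in\Delta$ with $\alpha g\in\Gamma\alpha$. The equation $\alpha g=\theta(g)\alpha$ defines a surjective homomorphism $\theta\colon S\to\Gamma$. The commutator subgroup of $S$ lies in $\Gamma$, and it maps onto $\Gamma$ by (G1). Hence it equals $\Gamma$, and $\theta$ restricts to an automorphism of $\Gamma$.

It follows that $\alpha$ sends fixed points of $\Gamma$ to fixed points of $\Gamma$, so $\alpha(\Fp)=\{*\}$. If $\gamma\alpha=\alpha t$, then $\gamma=\theta(t)$ by faithfulness, and the last assertion follows from (G1).
\end{proof}

\begin{proposition}\label{prop:condition}
For every coloured graph $\X$ and every word $w$, we have $\clo C_\X\models\Sigma_w$ if and only if $w\notin W(\X)$.
\end{proposition}

\begin{proof}
Suppose that $\Sigma_w$ has a solution in $\clo C_\X$. By~\eqref{eq:ev}, the element $\ev_P(s)$ is fixed by $\Gamma$, so it equals $*$. Therefore $c(j,x)=\ev_{V_x}(f_j)$ lies in $\Fp$, and $c(j+n,x)=c(j,x)+1$. For $(x,y)\in R_{i_j}$, the evaluation of $h_j$ in the sort $E_{i_j,x,y}$ is fixed by $t_{i_j}$. By~\eqref{eq:fixed} we get $c(j-1,x)=c(j,y)$. Thus $c$ is a potential.

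Conversely, let $c$ be a potential. We construct a solution one sort at a time.

\medskip\noindent\textbf{Step 1: the sort $P$.}
Put $f_j^P=\varphi$, $h_j^P=\varphi_\delta$, and $s^P=\varphi_\tau$. By Lemma~\ref{lem:types}(1), these operations commute with $\Delta$ and satisfy $\Sigma_w$.

\medskip\noindent\textbf{Step 2: the sorts $V_x$.}
For $\beta\colon V\to V$ let $\alpha=\tau\beta$, and put
\[
f_j^{V_x}(\beta)=\begin{cases}
\varphi(\alpha)&\text{if $\alpha$ is ordinary},\\
|O|^{-1}\sum_{z\in O}\beta(z)&\text{if $\alpha$ is trivial},\\
\beta(c(j,x))&\text{if $\alpha$ is generic}.
\end{cases}
\]
The average is taken in $\Fp$. In the generic case the value also lies in $\Fp$, by Lemma~\ref{lem:types}(2). So this operation commutes with the arrow $\tau$, and it clearly commutes with $\Delta$. It is unchanged when its variables are permuted by $\Gamma$, and its minor along $\nu$ is $f_{j+n}^{V_x}$. Its minor along $\tau$ is fixed by $\Gamma$ and does not depend on $j$. We take this minor as $s^{V_x}$.

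For $\beta\colon E_{i_j}\to V$ let $\alpha=\tau\beta\delta$. If $\alpha$ is ordinary or trivial, define $h_j^{V_x}(\beta)$ by the same formulas. If $\alpha$ is generic, let $c_0=c(j-1,x)$ and $c_1=c(j,x)$, and put
\[
h_j^{V_x}(\beta)=\begin{cases}
v&\text{if $c_0\neq c_1$, $v\in\Fp$, and $\beta(c_0,c_1,\omega)=v$ for all $\omega\in\Omega_{i_j}$},\\
\beta(c_0,c_0)&\text{otherwise}.
\end{cases}
\]
This value lies in $\Fp$, and the operation commutes with $\tau$ and $\Delta$. It is unchanged when its variables are permuted by $\Gamma$, and its minor along $\nu$ is $h_{j+n}^{V_x}$. In the generic case, its values at $\beta'\lambda$ and $\beta'\rho$ are $\beta'(c_0)$ and $\beta'(c_1)$. Hence its minors along $\lambda$ and $\rho$ are $f_{j-1}^{V_x}$ and $f_j^{V_x}$. So $\Sigma_w$ holds on $V_x$.

\medskip\noindent\textbf{Step 3: the sorts $E_{k,x,y}$.}
Fix $(x,y)\in R_k$. Consider all pairs $(u,\beta)$, where $u$ is a symbol of $\Sigma_w$ with variable set $I_u$, and $\beta\colon I_u\to E_k$. Take the equivalence relation generated by
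\[
(u,\beta\pi)\sim(u',\beta)\qquad\text{for each identity $u_\pi\approx u'$ of $\Sigma_w$},
\]
and let $Y$ be the set of its classes. The group $\Delta$ acts on $Y$ by composition on the left. By Steps~1 and~2, the formulas
\[
a(u,\beta)=u^{V_x}(\lambda\beta),\qquad b(u,\beta)=u^{V_y}(\rho\beta)
\]
define equivariant maps $Y\to V$ with $\tau a=\tau b$. An equivariant map $Y\to E_k$ lifting $a$ and $b$ is the same thing as a solution of $\Sigma_w$ on $E_{k,x,y}$ that commutes with the arrows. By Lemma~\ref{lem:lift}, it suffices to show that $a$ and $b$ agree on every class $C$ fixed by some $\gamma\in K_k$.

For a pair $(u,\beta)$, both $a$ and $b$ are computed from the same assignment $\alpha\colon V\to P$. It equals $\tau\lambda\beta$, $\tau\lambda\beta\delta$, or $\tau\lambda\beta\tau$, according as $u$ is $f_j$, $h_j$, or $s$. Its type is constant on $C$. If it is ordinary, then $a(C)=\varphi(\alpha)=b(C)$.

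Suppose that $\alpha$ is trivial. The multiset $(\beta(z))_{z\in O}$ is the same for all pairs in $C$, so it is invariant under $\gamma$. The elements $e\in E_k\setminus U$ with $\lambda(e)\neq\rho(e)$ lie in $\langle\gamma\rangle$-orbits of size $p$, and $\lambda(e)-\rho(e)$ is constant on each orbit. Therefore
\[
a(C)-b(C)=|O|^{-1}\sum_{z\in O}\bigl(\lambda\beta(z)-\rho\beta(z)\bigr)=0.
\]

From now on let $\alpha$ be generic. In each of the following cases we find $e\in E_k$ with
\[
\gamma e=e,\qquad a(C)=\lambda(e),\qquad b(C)=\rho(e).
\]
By~\eqref{eq:fixed}, this will finish the proof. Note that the set $\beta(I_u\setminus U)$ is the same for all pairs in $C$, since the map $\pi$ in each identity $u_\pi\approx u'$ sends $I_u\setminus U$ onto $I_{u'}\setminus U$.

\smallskip\noindent\emph{Case 1: this set is a singleton $\{e\}$.} Then $\gamma e=e$, and the formulas of Step~2 give $a(C)=\lambda(e)$ and $b(C)=\rho(e)$. This case covers all classes in which the symbol $s$ occurs.

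\smallskip\noindent\emph{Case 2: $C$ contains a pair $(f_j,\beta)$ with $\beta$ not constant on $\Fp$.} If a map $\beta'$ on $V$ is not constant on $\Fp$, then it does not factor through $\tau$. Moreover, $\beta'\rho$ does not factor through $\lambda$, and $\beta'\lambda$ does not factor through $\rho$. Consequently, $C$ consists exactly of the pairs
\[
(f_{j+ln},\beta t\nu^{-l}),\qquad(h_{j+ln},\beta t\nu^{-l}\rho),\qquad(h_{j+ln+1},\beta t\nu^{-l}\lambda),
\]
with $l\in\Z$ and $t\in\langle t_{i_j},t_{i_{j+1}}\rangle$. Since $(f_j,\gamma\beta)\in C$, we have $\gamma\beta=\beta t$ for such an element $t$. Then $\gamma\alpha=\alpha t$, so $t\in K_k$ by Lemma~\ref{lem:types}(2). Now (G2) gives $k\in\{i_j,i_{j+1}\}$, and~\eqref{eq:four} gives $c(j,x)=c(j,y)$. Take $e=\beta(c(j,x))$. It is fixed by $\gamma$, because $t$ fixes $\Fp$ pointwise.

\smallskip\noindent\emph{Case 3: only symbols $h_j$ occur in $C$.} If $(h_j,\beta)\in C$, then $C$ consists of the pairs $(h_{j+ln},\beta t\nu^{-l})$ with $l\in\Z$ and $t\in\langle t_{i_j}\rangle$. As in Case~2, we have $\gamma\beta=\beta t$ for such an element $t$, and $k=i_j$. Let $c_0$ be the common value in~\eqref{eq:four}, and take $e=\beta(c_0,c_0)$.
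\end{proof}

We can now describe the order on our clones exactly.

\begin{theorem}\label{thm:order}
Let $\clo A$ be a clone with a cyclic operation of arity $p$, and let $\X$, $\X'$, and $\Y$ be coloured graphs.
\begin{enumerate}
\item $\clo A\times\clo C_\X\lem\clo A\times\clo C_\Y$ if and only if $W(\Y)\subseteq W(\X)$.
\item If $W(\Y)=W(\X)\cup W(\X')$, then $\clo C_\Y\eqm\clo C_\X\times\clo C_{\X'}$.
\end{enumerate}
\end{theorem}

\begin{proof}
All the required minion homomorphisms come from Proposition~\ref{prop:hom}. If $w\in W(\Y)\setminus W(\X)$, then $\Sigma_w$ holds in $\clo A\times\clo C_\X$ and fails in $\clo A\times\clo C_\Y$, by Lemma~\ref{lem:cyclic} and Proposition~\ref{prop:condition}.
\end{proof}

\section{Coloured graphs from periodic sets}\label{sec:periodic}

We first describe $W(\X)$ in terms of walks. Given a word $w=i_1\dots i_n$, form the undirected graph on $\Z\times X$ in which $(j-1,x)$ is joined to $(j,y)$ whenever $(x,y)\in R_{i_j}$. A \emph{tour} of $w$ in $\X$ is a walk in this graph from some $(j,x)$ to $(j+kn,x)$, where $p\nmid k$.

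\begin{lemma}\label{lem:tour}
A word belongs to $W(\X)$ if and only if it has a tour in $\X$.
\end{lemma}

\begin{proof}
Let $\Z$ act on the connected components of the graph by the shift $(j,x)\mapsto(j+n,x)$, and on $\Fp$ by addition. A potential is the same thing as an equivariant map from the set of components to $\Fp$. Such a map exists if and only if the stabilizer of every component lies in $p\Z$.
\end{proof}

Call a set $L\subseteq\Z$ \emph{periodic} if it is a union of residue classes modulo some power of $p$.

\begin{lemma}\label{lem:periodic}
One can assign a coloured graph $\X_L$ to every periodic set $L$ in such a way that $W(\X_{L\cup L'})=W(\X_L)\cup W(\X_{L'})$, and $W(\X_L)\subseteq W(\X_{L'})$ if and only if $L\subseteq L'$.
\end{lemma}

\begin{proof}
Let $\T$ be the coloured graph on $\{0,1,2,3\}$ with $R_i=e_i\times e_i$, where
\[
e_1=\{0,1\},\quad e_2=\{1,2\},\quad e_3=\{2,0\},\quad e_4=\{1,3\},\quad e_5=\{3,0\}.
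\]
Give the ordered pairs of vertices weights in $\Z^2$ by
\[
\wt(1,2)=-\wt(2,1)=(1,0),\qquad\wt(1,3)=-\wt(3,1)=(0,1),
\]
with all other weights zero. A step from $(j,u)$ to $(j\pm1,v)$ has weight $\wt(u,v)$. Let $S(w)\subseteq\Z^2$ be the set of total weights of the tours of $w$ in $\T$.

For a subgroup $H\leq\Z^2$ of finite index, let $\T_H$ be the coloured graph on $\{0,1,2,3\}\times(\Z^2/H)$ in which $R_i$ consists of the pairs
\[
\bigl((u,g),(v,g+\wt(u,v))\bigr)\qquad\text{with }u,v\in e_i.
\]
Tours in $\T_H$ project to tours in $\T$, and a tour in $\T$ lifts to a tour in $\T_H$ exactly when its weight lies in $H$. By Lemma~\ref{lem:tour}, we have $w\in W(\T_H)$ if and only if $S(w)$ meets $H$.

Suppose that $L$ has period $p^m$, with $m\geq1$. Let $\X_L$ be the disjoint union of the graphs $\T_H$, where $H$ ranges over $p\Z\times\Z$ and the subgroups
\[
\{(a,b)\mid b\equiv ra\pmod{p^m}\}\qquad\text{for }r\in L,\ 0\leq r<p^m.
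\]
Let $D_L$ be the union of these subgroups. Then $w\in W(\X_L)$ if and only if $S(w)$ meets $D_L$. A pair $(a,b)$ lies in $D_L$ exactly when either $p\mid a$, or $p\nmid a$ and the residue class $a^{-1}b$ modulo $p^m$ is contained in $L$. So $D_L$ does not depend on the choice of $m$, and $D_{L\cup L'}=D_L\cup D_{L'}$. This proves the first assertion, and also that $L\subseteq L'$ implies $W(\X_L)\subseteq W(\X_{L'})$.

For the converse, let $r\geq0$ and consider the word $w_r=123(145)^r$, of length $n=3r+3$. Let $(v_j)_{j\in\Z}$ be the sequence of period $n$ with $v_0\dots v_{n-1}=012(013)^r$, so that $e_{i_j}=\{v_{j-1},v_j\}$. Choose $g_j\in\Z^2$ with $g_j-g_{j-1}=\wt(v_{j-1},v_j)$. Then $g_{j+n}=g_j+(1,r)$.

In the graph associated with $w_r$ and $\T$, the non-isolated vertices are the pairs $(j,v_l)$ with $|j-l|\leq1$. Any three consecutive terms of $(v_j)$ are distinct, so we may define $\psi(j,v_l)=g_l$. The weight of each step is the change in $\psi$. Thus a walk from $(j,u)$ to $(j+kn,u)$ has weight $k(1,r)$. The vertices $(j,v_j)$ provide such walks for all $k$, and hence
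\[
S(w_r)=\{k(1,r)\mid p\nmid k\}.
\]
It follows that $w_r\in W(\X_L)$ if and only if $r\in L$. A periodic set is determined by its nonnegative elements, so the proof is complete.
\end{proof}

The periodic sets form a countable atomless Boolean algebra, so the next lemma is standard. We include a proof because we will need an effective version of it.

\begin{lemma}\label{lem:semilattice}
For every countable meet-semilattice $S$ there are periodic sets $L_s$, for $s\in S$, such that $L_{s\wedge t}=L_s\cup L_t$, and $s\leq t$ if and only if $L_t\subseteq L_s$.
\end{lemma}

\begin{proof}
Enumerate $S$ as $s_0,s_1,\dots$, allowing repetitions. Call a finite binary string \emph{admissible} if it is an initial segment of the characteristic sequence of a filter of $S$. For an integer $z$ with $p$-adic digits $z_0,z_1,\dots$, define bits $\varepsilon_n(z)$ recursively. Take $\varepsilon_n(z)=\min(z_n,1)$ if this makes $\varepsilon_0(z)\dots\varepsilon_n(z)$ admissible, and take the other bit if not. All strings obtained in this way are admissible, and every admissible string is obtained for some $z$.

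The set $L_n=\{z\mid\varepsilon_n(z)=0\}$ has period $p^{n+1}$. If $s_k=s_i\wedge s_j$, then $\varepsilon_k=\varepsilon_i\varepsilon_j$, and so $L_k=L_i\cup L_j$. In particular, $L_n$ depends only on $s_n$. If $s_i\nleq s_j$, then the principal filter generated by $s_i$ gives an element of $L_j\setminus L_i$.
\end{proof}

\section{Main result}\label{sec:main}

\subsection{Universality}

\begin{theorem}\label{thm:main}
Let $\clo A\not\eqm\clo P$ be a clone on a finite set, and let $S$ be a countable meet-semilattice. Then there are Pixley clones $\clo C_s$ on finite sets, for $s\in S$, such that for all $s,t\in S$
\[
\clo C_{s\wedge t}\eqm\clo C_s\times\clo C_t
\qquad\text{and}\qquad
\bigl(\clo A\times\clo C_s\lem\clo A\times\clo C_t\iff s\leq t\bigr).
\]
In particular, $S$ embeds as a meet-semilattice into every principal ideal of $\Ppix$ or $\Pmal$, and into every principal ideal of $\Pfin$ with more than one element.
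\end{theorem}

\begin{proof}
By Theorem~\ref{thm:cyclic}, there is an odd prime $p$ such that $\clo A$ has a cyclic operation of arity $p$. For this prime, take the sets $L_s$ from Lemma~\ref{lem:semilattice}, and let $\clo C_s$ be the clone of the coloured graph $\X_{L_s}$. It is a Pixley clone by Lemma~\ref{lem:pixley}. The two displayed assertions follow from Lemma~\ref{lem:periodic} and Theorem~\ref{thm:order}. The embedding sends $s$ to the class of $\clo A\times\clo C_s$, which is a Pixley or Mal'cev clone whenever $\clo A$ is one.
\end{proof}

Since $\Pmal$ is countable~\cite{AMM}, we obtain an exact characterization.

\begin{corollary}\label{cor:exact}
For each of $\Ppix$, $\Prf$, and $\Pmal$, the meet-semilattices that embed into it are precisely the countable ones. In particular, each of the three embeds into the other two.
\end{corollary}

For the remaining results we recall the \emph{free structure} $\mathbb G_{\clo M}(\mathbb B)$ of a clone $\clo M$ over a structure $\mathbb B$ with finite domain. Its domain is $\clo M(B)$. A nonempty $r$-ary relation $R$ of $\mathbb B$, with coordinate projections $\pi_1,\dots,\pi_r$, is interpreted as $\{(f_{\pi_1},\dots,f_{\pi_r})\mid f\in\clo M(R)\}$. Empty relations remain empty. For a finite structure $\mathbb H$ of the same signature, let $\Pol(\mathbb B,\mathbb H)$ consist of all homomorphisms from finite powers of $\mathbb B$ to $\mathbb H$. Then \cite[Lemma 4.4]{BBKO}, whose proof applies to any signature, states that
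\begin{equation}\label{eq:free}
\clo M\lem\Pol(\mathbb B,\mathbb H)\iff\mathbb G_{\clo M}(\mathbb B)\to\mathbb H.
\end{equation}

\begin{corollary}\label{cor:effective}
There is an algorithm that transforms every finite structure $\mathbb A$ of finite signature into a finite structure $\mathbb A^*$ with finitely many binary relations and a Pixley polymorphism, such that $\mathbb A$ pp-constructs $\mathbb B$ if and only if $\mathbb A^*$ pp-constructs $\mathbb B^*$.
\end{corollary}

\begin{proof}
By~\cite{wonderland}, $\mathbb A$ pp-constructs $\mathbb B$ if and only if $\Pol(\mathbb A)\lem\Pol(\mathbb B)$. This is decidable by~\eqref{eq:free}. Enumerate the structures as $\mathbb A_0,\mathbb A_1,\dots$, and apply the construction of Lemma~\ref{lem:semilattice} to this preorder, with $p=3$ and with up-sets in place of filters. Admissibility is then decidable, so $L_n$ can be computed from $n$. As before, $\mathbb A_i$ pp-constructs $\mathbb A_j$ if and only if $L_j\subseteq L_i$. Let $\mathbb A_n^*$ be the binary structure associated with the diagram of $\X_{L_n}$, and apply Lemma~\ref{lem:periodic} and Theorem~\ref{thm:order}, taking for $\clo A$ the clone on one element.
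\end{proof}

\subsection{Relative pseudocomplements and decompositions}

\begin{theorem}\label{thm:implication}
For all clones $\clo A$ and $\clo B$ on finite sets there is a clone $\clo B^{\clo A}$ on a finite set such that, for every clone $\clo M$ on a finite set,
\[
\clo M\times\clo A\lem\clo B\iff\clo M\lem\clo B^{\clo A}.
\]
Hence $\Pfin$, $\Pmal$, and $\Ppix$ have relative pseudocomplements, and their meet-irreducible elements are meet-prime.
\end{theorem}

\begin{proof}
Write $\clo B=\Pol(\mathbb B)$, allowing an infinite signature, and let $\mathbb G=\mathbb G_{\clo A}(\mathbb B)$. Let $\mathbb H$ be the exponential structure on the finite set $B^G$. A tuple $(e_1,\dots,e_r)$ belongs to $R^{\mathbb H}$ if $(e_1(a_1),\dots,e_r(a_r))\in R^{\mathbb B}$ for all $(a_1,\dots,a_r)\in R^{\mathbb G}$. Homomorphisms $\mathbb K\to\mathbb H$ correspond to homomorphisms $\mathbb K\times\mathbb G\to\mathbb B$. The free structure of a product is the product of the free structures, so~\eqref{eq:free} gives
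\[
\clo M\times\clo A\lem\clo B\iff\mathbb G_{\clo M}(\mathbb B)\to\mathbb H\iff\clo M\lem\Pol(\mathbb B,\mathbb H).
\]

It remains to replace $\Pol(\mathbb B,\mathbb H)$ by a clone. Sending each $b\in B$ to the constant map with value $b$ is a homomorphism $\mathbb B\to\mathbb H$. Precomposition with it gives $\Pol(\mathbb H)\lem\Pol(\mathbb B,\mathbb H)$. Conversely, regard an element of $\Pol(\mathbb B,\mathbb H)$ as a homomorphism $f\colon\mathbb B^n\times\mathbb G\to\mathbb B$, and define
\[
\tilde f(e_1,\dots,e_n)(a)=f(e_1(a),\dots,e_n(a),a).
\]
Evaluation $\mathbb H\times\mathbb G\to\mathbb B$ is a homomorphism, so $\tilde f\in\Pol(\mathbb H)$. The map $f\mapsto\tilde f$ preserves minors. Thus we can take $\clo B^{\clo A}=\Pol(\mathbb H)$.

Since $\clo B\lem\clo B^{\clo A}$, the up-sets $\Pmal$ and $\Ppix$ are closed under this construction. Finally, suppose that $a\wedge b\leq m$ in $\Pfin$, and put $u=m^b$ and $v=m^u$. Then $a\leq u$, $b\leq v$, and $u\wedge v=m$. If $m$ is meet-irreducible, it follows that $a\leq m$ or $b\leq m$.
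\end{proof}

\begin{corollary}\label{cor:nofinite}
There is a Pixley clone $\clo C$ on a finite set with the following properties.
\begin{enumerate}
\item Its class is not a meet of finitely many meet-irreducible elements of $\Pfin$.
\item For every finite list of minor conditions, some Pixley clone strictly above $\clo C$ satisfies exactly the same conditions from the list as $\clo C$.
\end{enumerate}
\end{corollary}

\begin{proof}
Write $\clo C_L$ for the clone of $\X_L$, and let $\clo C=\clo C_L$ for a nonempty periodic set $L$. Given $k\geq1$, partition $L$ into nonempty periodic sets $L_0,\dots,L_k$. By Theorem~\ref{thm:order} and Lemma~\ref{lem:periodic}, we have
\[
\clo C\eqm\clo C_{L_0}\times\dots\times\clo C_{L_k},
\]
and omitting any factor gives a Pixley clone strictly above $\clo C$.

Suppose that the class of $\clo C$ is a meet of $k$ meet-irreducible elements. By Theorem~\ref{thm:implication}, each of them lies above a single factor. So the product of at most $k$ factors lies below $\clo C$, a contradiction. This proves (1).

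Given $k$ minor conditions, choose for each one that fails in $\clo C$ a factor in which it fails. Omitting a factor that was not chosen proves (2).
\end{proof}

\section{Concluding Remarks and Future Directions}\label{sec:future}

We have determined $\Ppix$, $\Prf$, and $\Pmal$ up to mutual embeddability, but not up to isomorphism. A first question about their finer structure concerns joins. By Theorem~\ref{thm:implication}, a positive answer would make $\Ppix$ a distributive lattice.

\begin{problem}
Do any two elements of $\Ppix$ have a least upper bound?
\end{problem}

Theorem~\ref{thm:main} deals with all principal ideals. Principal filters behave differently, since those near the top of $\Pfin$ are finite. Our construction needs an orbit of size prime to $p$ in a fixed-point-free action, so $\Gamma$ cannot be replaced by a $p$-group. This leaves open the following case.

\begin{problem}
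Does every countable poset embed into the filter above the clone of idempotent affine operations modulo $2$?
\end{problem}

Finally, Corollary~\ref{cor:nofinite} shows that finite tables of minor conditions cannot identify all Pixley classes. It does not exclude an effective theory of the conditions themselves.

\begin{problem}
Is it decidable, given minor conditions $\Sigma$ and $\Sigma'$, whether every Pixley clone on a finite set that satisfies $\Sigma$ also satisfies $\Sigma'$? What is the answer for Mal'cev clones?
\end{problem}

\end{document}
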